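\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dto}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\wm}{\widehat{m}}
\newcommand{\wmu}{\widehat{\mu}}
\newcommand{\hd}{\widehat{d}_n}
\newcommand{\we}{\widetilde{e}}
\newcommand{\HK}{Hu\v{s}kov\'{a} and Kirch}

\begin{document}

\title{A short proof of the validity of the block bootstrap\\
for the change-point of a time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
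\maketitle

\begin{abstract}
We consider a strongly mixing time series with one small change in the mean.
A theorem of \HK\ states that the circular block bootstrap approximates the
distribution of the CUSUM change-point estimator almost surely. We give a short
proof. An exact least squares identity turns the estimator into the minimizer of
a random walk with drift. This yields a single limit theorem that applies both
to the data and to the bootstrap sample, and no almost sure rate for the
estimator is needed.

For the usual estimators of the two means the theorem is obtained under its
original assumptions. The original wording also admits arbitrary estimators of
the means. We show that the almost sure statement is false in that generality,
and prove it under one additional condition.
\end{abstract}

\noindent{\bf Keywords:} change in mean, block bootstrap, least squares, strong mixing

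\medskip
\noindent{\bf AMS Subject Classification 2020:} 62G09, 62G15, 60G10

\section{Introduction}

Confidence intervals for a change-point are often computed by resampling the
residuals of the fitted model. For dependent data this method goes back to
\HK~\cite{HK}. The subject of this note is the proof of their main result,
Theorem~3.1 of \cite{HK}. (Numbers refer to the arXiv version.)

The observations follow the At-Most-One-Change model
\begin{equation}\label{model}
X(i)=\mu+d_n1_{\{i>m\}}+e(i),\qquad 1\ls i\ls n,\qquad
m=\lfloor n\vartheta\rfloor,\quad 0<\vartheta<1 .
\end{equation}
The change is local, in the sense that
\begin{equation}\label{local}
d_n\to0,\qquad nd_n^2/\log n\to\infty .
\end{equation}
The sequence $\{e(i):i\in\mathbb Z\}$ is strictly stationary and centered. Its
covariances are absolutely summable, and
\begin{equation}\label{tau}
\tau^2=\sum_{h\in\mathbb Z}\cov(e(0),e(h))>0 .
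\end{equation}
Positivity is implicit in \cite{HK}, where the limit theorem is normalized by
$\tau^2$. The change-point estimator $\wm$ is the smallest maximizer over
$0<k<n$ of $|S(k)|$, where
\[
S(k)=\frac1{w(k)}\sum_{i=1}^k(X(i)-\bar X_n),\qquad w(k)^2=\frac{k(n-k)}{n}.
\]
Let $\bar X_-(k)$ be the mean of the first $k$ observations and $\bar X_+(k)$
the mean of the remaining ones. Then
\begin{equation}\label{Smeans}
S(k)=-w(k)\bigl(\bar X_+(k)-\bar X_-(k)\bigr).
\end{equation}

The limit law of $\wm$ under local changes is classical. See Bhattacharya and
Brockwell~\cite{BB} for independent errors, and Bai~\cite{Bai} and Antoch et
al.~\cite{AHP} for linear processes. For independent observations the bootstrap
was justified by D\"umbgen~\cite{Due} and by Antoch et al.~\cite{AHV}. Later
work includes studentized intervals (\HK~\cite{HK2}) and moving sum estimators
of several change-points (Cho and Kirch~\cite{CK}).

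The proof in \cite{HK} follows \cite{AHV}. It splits $S(k)^2-S(m)^2$ into five
terms and estimates them in several ranges of $k$, once for the data and once
for the bootstrap sample. It also uses an almost sure rate for $\wm$ and
several results from Kirch's thesis. Three observations make these steps
unnecessary.
\begin{enumerate}[1.]
\item Being a least squares estimator, $\wm$ still minimizes the sum of squares
when the two fitted means are held fixed. So it is \emph{exactly} the minimizer
of a random walk with drift. Estimating the means only adds a linear function
with a small slope, see \eqref{identity}.
\item The resulting limit theorem requires only a moment bound and convergence
of finite-dimensional distributions. Both follow for the bootstrap sample from
two moments of a single block.
\item Residuals and errors are uniformly close wherever $\wm$ lies. Moreover the
strength of the change in the bootstrap sample is $|S(\wm)|$, which by
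definition is at least $|S(m)|$. Hence no almost sure rate for $\wm$ is needed.
\end{enumerate}

The ingredients have a history. The least squares point of view is that of
Bai~\cite{Bai}, and the random walk for known means appears in
Hinkley~\cite{Hin}. Kaul et al.~\cite{Kaul} study the criterion with estimated
means plugged in, as an estimator in its own right. Holding the fitted means
fixed is the fixed point property familiar from $k$-means clustering
(Lloyd~\cite{Llo}). Seijo and Sen~\cite{SS} treat data and bootstrap by one
theorem for triangular arrays in a change-point regression model. From
\cite{HK} we take the representation of the residuals and the grouping of the
overlapping blocks by their starting point modulo the block length.

It remains to state the mixing assumption. Let $\alpha(k)$ be the strong mixing
coefficient between $\{e(i):i\ls0\}$ and $\{e(i):i\gs k\}$. For $2<a<b$ we write
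$\mathcal A(a,b)$ for the condition
\[
\E|e(0)|^b<\infty,\qquad \sum_{k\gs0}(k+1)^{a/2-1}\alpha(k)^{1-a/b}<\infty ,
\]
and we assume that
\begin{equation}\label{mixing}
\mathcal A(p,\nu)\text{ and }\mathcal A(s,q)\text{ hold for some }
2<s<q<p/2,\quad p<\nu .
\end{equation}
This is the assumption of \cite[Theorem~3.1]{HK}. In the notation used there,
$p=2+\delta^{(1)}$, $s=2+\delta^{(2)}$ and $q=2+\delta^{(2)}+\Delta^{(2)}$.

\section{Limit Distribution of the Estimator}

In this section the errors may form a triangular array, so that bootstrap
samples are covered as well. Let
\begin{equation}\label{array}
X(i)=\mu+d\,1_{\{i>m\}}+\xi(i),\qquad 1\ls i\ls n,
\end{equation}
where the numbers $\mu$, $d\neq0$, $0<m<n$ and the random variables $\xi(i)$ may
all depend on $n$. Put $T(k)=\xi(1)+\dots+\xi(k)$ for $0\ls k\ls n$. Extend $T$
to a continuous function on $\mathbb R$ that is linear between integers and
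constant on each side of $[0,n]$. Define
\[
Y_n(t)=d\,\bigl(T(m+t/d^2)-T(m)\bigr),\qquad t\in\mathbb R .
\]
Let $W$ be a two-sided Wiener process and $Z=\arg\max_t\{W(t)-|t|/2\}$. We write
$\|\cdot\|_r$ for the $L^r$-norm.

\begin{theorem}\label{th_limit}
\begin{enumerate}[a)]
\item In model \eqref{array} suppose that the following hold along a sequence
$n\to\infty$, for some constants $r>2$, $C<\infty$ and $\tau>0$:
\begin{itemize}
\item[$(\mathcal S)$] $d^2w(m)^2/\log n\to\infty$;
\item[$(\mathcal M)$] $\|T(k)-T(j)\|_r\ls C\sqrt{k-j}$ for all integers
$0\ls j<k\ls n$;
\item[$(\mathcal F)$] the finite-dimensional distributions of $Y_n$ converge to
those of $\tau W$.
\end{itemize}
Then $d^2(\wm-m)\dto\tau^2Z$.
\item Under \eqref{local}, \eqref{tau} and \eqref{mixing}, model \eqref{model}
satisfies the three conditions with $r=p$.
\end{enumerate}
\end{theorem}

All proofs are given in Section~\ref{sec_proofs}.

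\begin{rem}\label{rem_Z}
We recall why $Z$ is well defined and has a continuous distribution function.
The process $V(t)=W(t)-|t|/2$ tends to $-\infty$ as $|t|\to\infty$. For $x\gs0$
the variable $\sup_{t\gs x}V(t)-V(x)$ is exponentially distributed and
independent of $\{V(t):t\ls x\}$. Hence the suprema of $V$ over $(-\infty,x]$
and over $[x,\infty)$ differ almost surely, and the second is the larger one
with positive probability. By symmetry they also differ almost surely for
$x<0$. Taking $x$ rational shows that the maximizer is unique. It also follows
that $P(Z=x)=0$ and $P(Z>x)>0$ for every $x$.
\end{rem}

\section{Bootstrap Approximations}

We return to model \eqref{model}. As in \cite{HK}, the sample consists of $L$
blocks of length $K$, and limits are taken as $L\to\infty$:
\begin{equation}\label{KL}
n=KL,\qquad K=K(L)\to\infty,\qquad K/L\to0 .
\end{equation}
Let $\wmu_1,\wmu_2$ be estimators of the means before and after the change, and
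put $\hd=\wmu_2-\wmu_1$. The usual choice, and the one used in \cite{HK}, is
\begin{equation}\label{means}
\wmu_1=\bar X_-(\wm),\qquad \wmu_2=\bar X_+(\wm).
\end{equation}
Let $\we(1),\dots,\we(n)$ be the residuals $X(i)-\wmu_1-\hd1_{\{i>\wm\}}$ minus
their average, extended with period $n$. The circular block bootstrap of Politis
and Romano~\cite{PR} draws $U(0),\dots,U(L-1)$ uniformly from $\{0,\dots,n-1\}$,
independently of each other and of the data. It then sets
\[
e^*(Kl+k)=\we(U(l)+k)\quad(0\ls l<L,\ 1\ls k\ls K),\qquad
X^*(i)=\wmu_1+\hd1_{\{i>\wm\}}+e^*(i).
\]
Let $\wm^*$ be the change-point estimator computed from $X^*(1),\dots,X^*(n)$.
A star on $P$, $\E$ or a norm indicates conditioning on the data.

\begin{theorem}\label{th_main}
Assume \eqref{model}--\eqref{tau}, \eqref{mixing}, \eqref{KL} and
\begin{equation}\label{small}
Kd_n^2\to0,\qquad K\hd^{\,2}\to0\quad P\text{-a.s.}
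\end{equation}
Suppose that either
\begin{enumerate}[a)]
\item $\wmu_1,\wmu_2$ are given by \eqref{means}, or
\item $\wmu_1,\wmu_2$ are arbitrary and
$\hd^{\,2}\,w(\wm)^2/\log n\to\infty$ $P$-a.s.
\end{enumerate}
Then
\begin{equation}\label{claim}
\sup_{x\in\mathbb R}\Bigl|P^*\bigl(\hd^{\,2}(\wm^*-\wm)\ls x\bigr)
-P\bigl(d_n^2(\wm-m)\ls x\bigr)\Bigr|\to0\qquad P\text{-a.s.}
\end{equation}
\end{theorem}

In \cite{HK} it is assumed that $Kd_n^2\to0$ and
\begin{equation}\label{rate}
\hd-d_n=O\bigl(\sqrt{\log n/n}\bigr)\qquad P\text{-a.s.}
\end{equation}
By \eqref{local} this gives $\hd/d_n\to1$, and hence \eqref{small}. So part a)
contains Theorem~3.1 of \cite{HK} for the estimators \eqref{means}.

The text of \cite{HK} introduces \eqref{means} as an example and admits any
estimators that satisfy \eqref{rate}. In that generality the theorem is false,
so the extra condition in b) cannot simply be omitted.

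\begin{ex}\label{ex}
Let the errors be i.i.d.\ and symmetric with $P(|e(0)|>x)=x^{-5}$ for $x\gs1$.
Take $\vartheta=1/2$, $K=\lfloor\sqrt L\rfloor$ and $d_n=n^{-1/2}\log n$. Let
$\wmu_1$ and $\wmu_2$ be the means of the first and of the last
$\lfloor n/3\rfloor$ observations. Then \eqref{local}, \eqref{tau},
\eqref{mixing}, \eqref{KL}, \eqref{small} and \eqref{rate} hold. However, almost
surely $\wm>n-d_n^{-2}$ for infinitely many $L$, and \eqref{claim} fails.
\end{ex}

The same example contradicts the almost sure rate $\wm-m=o(d_n^{-2}\log n)$
stated in \cite[Theorem~2.1~a)]{HK}. The cause is an occasional large last
observation. The next remark shows that the problem disappears if the change is
not too small, or if convergence in probability is enough.

\begin{rem}\label{rem_suff}
Assume \eqref{model}--\eqref{tau}, \eqref{mixing}, \eqref{KL} and $Kd_n^2\to0$.
\begin{enumerate}[a)]
\item Suppose that $\sum_L(nd_n^2)^{-p/2}\log n<\infty$, which is true for
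instance if $|d_n|\gs n^{-1/4}$. Then \eqref{claim} holds whenever
$\hd/d_n\to1$ $P$-a.s., and the estimators \eqref{means} have this property.
\item Without any further condition on $d_n$, \eqref{claim} holds in probability
whenever $\hd/d_n\to1$ in probability, and the estimators \eqref{means} have
this property.
\end{enumerate}
\end{rem}

\section{Proofs}\label{sec_proofs}

The symbol $\ll$ denotes an inequality up to a factor that depends neither on
$n$ nor on any running index. Besides textbook facts we use four general results.

\begin{enumerate}[(T1)]
\item \emph{Moment inequality} (Shao and Yu~\cite[Theorem~4.1]{SY}, refining
Yokoyama~\cite{Yok}). Let $2<a<b$. Let $\zeta_1,\zeta_2,\dots$ be centered, with
strong mixing coefficients at most $c\,k^{-ab/(2(b-a))}$ at all lags $k\gs1$.
Then $\|\zeta_1+\dots+\zeta_h\|_a\ls C(a,b,c)\sqrt h\,\max_{i\ls h}\|\zeta_i\|_b$.

\item \emph{Kolmogorov's criterion} (\cite[Theorem~A.10]{FV}). Let $r>2$ and
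$0<\gamma<1/2-1/r$. If a continuous process $Y$ on $[0,1]$ satisfies
$\|Y(v)-Y(u)\|_r\ls c\,|v-u|^{1/2}$ for all $u,v$, then
$\bigl\|\sup_{u\neq v}|Y(v)-Y(u)|/|v-u|^\gamma\bigr\|_r\ls C(r,\gamma)\,c$.

\item \emph{Invariance principle} (Oodaira and Yoshihara~\cite{OY}). Let
$\{e(i)\}$ be strictly stationary and centered, with $\E|e(0)|^\nu<\infty$ and
$\sum_k\alpha(k)^{1-2/\nu}<\infty$ for some $\nu>2$, and let $\tau^2>0$. Then
$N^{-1/2}\sum_{i\ls Nt}e(i)$ converges weakly to $\tau W(t)$ on compact
intervals as $N\to\infty$. The same holds after linear interpolation.

\item \emph{Argmin theorem} (\cite[Theorem~3.2.2]{VW}). Let $M_n$ and $M$ be
continuous processes on $\mathbb R$ with $M_n\dto M$ in $C[-H,H]$ for every $H$,
and let $M$ have a unique minimizer almost surely. If $t_n=O_P(1)$ and $t_n$
minimizes $M_n$ with probability tending to one, then $t_n\dto\arg\min M$.
\end{enumerate}

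Since $\alpha$ is non-increasing, $\mathcal A(a,b)$ implies
$k^{a/2}\alpha(k)^{1-a/b}\ll1$. This is the mixing rate required in (T1).

\begin{proof}[Proof of Theorem~\ref{th_limit}]
We begin with some consequences of $(\mathcal M)$. For $u,v\in[i-1,i]$ we have
$T(v)-T(u)=(v-u)\xi(i)$. Any increment of $T$ is the sum of at most two such
increments and one between integers. This gives the first of the bounds
\begin{equation}\label{incr}
\|T(v)-T(u)\|_r\ll|v-u|^{1/2},\qquad
\E\sup_{v:\,|v-u|\ls h}|T(v)-T(u)|^r\ll h^{r/2}
\end{equation}
for all real $u,v$ and $h>0$. The second follows from (T2) applied to
$t\mapsto h^{-1/2}T(u\pm ht)$. By scaling, \eqref{incr} also holds with $Y_n$ in
place of $T$. Put
\[
R=\max_{0<k<n}R(k),\qquad
R(k)=\frac{|T(k)|}{\sqrt k}+\frac{|T(n)-T(k)|}{\sqrt{n-k}} .
\]
Split the ranges of $k$ and of $n-k$ into dyadic intervals. By \eqref{incr} each
interval contributes $O(1)$ to the $r$-th moment, so
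\begin{equation}\label{R}
\E R^r\ll\log n .
\end{equation}
By $(\mathcal S)$ it follows that $\varepsilon_n:=R/(|d|w(m))\to0$ in probability.

\medskip
\emph{Step 1: the fitted means.} Insert \eqref{array} into \eqref{Smeans}. Since
$w(k)^2\ls\min(k,n-k)$, we obtain
\begin{equation}\label{signal}
|S(k)+d\,w(m)\rho(k)|\ls R(k),\qquad
\rho(k)=\left(\frac{\min(k,m)}{\max(k,m)}\cdot
\frac{n-\max(k,m)}{n-\min(k,m)}\right)^{1/2}.
\end{equation}
As $\rho(m)=1$, the inequality $|S(\wm)|\gs|S(m)|$ gives
$\rho(\wm)\gs1-2\varepsilon_n$. Both fractions in $\rho$ are at most one.
Therefore
\begin{equation}\label{cons}
\wm/m\to1,\qquad (n-\wm)/(n-m)\to1
\end{equation}
in probability. The fitted means $y_1=\bar X_-(\wm)$ and $y_2=\bar X_+(\wm)$
satisfy
\begin{equation}\label{levels}
|y_1-\mu|\ls\frac{R}{\sqrt{\wm}}+\frac{|d|\,|\wm-m|}{\wm},\qquad
|y_2-\mu-d|\ls\frac{R}{\sqrt{n-\wm}}+\frac{|d|\,|\wm-m|}{n-\wm}.
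\end{equation}
Both bounds are $o_P(|d|)$, by \eqref{cons} and $w(m)^2\ls\min(m,n-m)$. Define
$\eta_n$ by $(y_1+y_2)/2=\mu+d/2+\eta_nd$. Then $\eta_n\to0$ and
$(y_2-y_1)/d\to1$ in probability. In particular the event
$G_n=\{|\eta_n|\ls1/4,\ (y_2-y_1)/d>0\}$ has probability tending to one.

\medskip
\emph{Step 2: an exact identity.} For $0\ls k\ls n$ let
\[
Q(k,z_1,z_2)=\sum_{i\ls k}(X(i)-z_1)^2+\sum_{i>k}(X(i)-z_2)^2 .
\]
The minimum over $z_1,z_2$ is attained at the two segment means. It equals
$\sum_i(X(i)-\bar X_n)^2-S(k)^2$, where $S(0)=S(n)=0$. Thus $(\wm,y_1,y_2)$
minimizes $Q$, and in particular $\wm$ minimizes $Q(\cdot,y_1,y_2)$. The $k$-th
increment of this function is
\[
2(y_2-y_1)\Bigl(X(k)-\frac{y_1+y_2}2\Bigr)
=2(y_2-y_1)\Bigl(\xi(k)\pm\frac d2-\eta_nd\Bigr),
\]
with the plus sign for $k>m$ and the minus sign for $k\ls m$. Summation gives
\begin{equation}\label{identity}
\begin{gathered}
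Q(k,y_1,y_2)-Q(m,y_1,y_2)=\frac{2(y_2-y_1)}{d}\,M_n\bigl(d^2(k-m)\bigr),\\
\text{where}\quad M_n(t)=Y_n(t)+|t|/2-\eta_nt .
\end{gathered}
\end{equation}
The function $M_n$ is linear between the points $d^2(k-m)$, $0\ls k\ls n$. On
$G_n$ it increases outwards beyond the two extreme points. So on $G_n$ the point
$t_n=d^2(\wm-m)$ minimizes $M_n$ over $\mathbb R$.

\medskip
\emph{Step 3: the limit.} On $G_n$ we have $M_n(t_n)\ls M_n(0)=0$, and hence
$|Y_n(t_n)|\gs|t_n|/4$. By \eqref{incr} and Markov's inequality, for $H>0$,
\[
P(G_n,\,|t_n|\gs H)\ls\sum_{j\gs0}
P\Bigl(\sup_{|t|\ls2^{j+1}H}|Y_n(t)|\gs\frac{2^jH}4\Bigr)
\ll\sum_{j\gs0}(2^jH)^{-r/2}\ll H^{-r/2}.
\]
Thus $t_n=O_P(1)$. By \eqref{incr}, (T2) and $Y_n(0)=0$, the sequence $Y_n$ is
tight in $C[-H,H]$. Together with $(\mathcal F)$ and $\eta_n\to0$, this shows
that $M_n$ converges there in distribution to $M(t)=\tau W(t)+|t|/2$. By symmetry
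and Brownian scaling, $\arg\min M$ is distributed as $\tau^2Z$. Now a) follows
from (T4) and Remark~\ref{rem_Z}.

\medskip
For b), note that $w(m)^2\sim n\vartheta(1-\vartheta)$, so $(\mathcal S)$ follows
from \eqref{local}. Condition $(\mathcal M)$ is (T1) with $(a,b)=(p,\nu)$. For
$(\mathcal F)$, fix $H$. The points $m+t/d_n^2$, $|t|\ls H$, eventually lie in
$[0,n]$. By stationarity we may shift the time origin to
$\lfloor m-H/d_n^2\rfloor$. The assumptions of (T3) follow from
$\mathcal A(p,\nu)$. With $N=d_n^{-2}$ it gives the limit
$\tau(W(H+t)-W(H))$, which on $[-H,H]$ has the law of $\tau W$. The sign of $d_n$
is irrelevant because $W$ is symmetric.
\end{proof}

We record one almost sure bound. By \eqref{incr} with $\xi=e$ and $r=p$, the
probability that $\max_{k\ls2^j}|e(1)+\dots+e(k)|$ exceeds $(j2^j)^{1/2}$ is
$O(j^{-p/2})$. The Borel--Cantelli lemma yields
\begin{equation}\label{as}
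e(1)+\dots+e(k)=O\bigl(\sqrt{k\log k}\bigr)\qquad P\text{-a.s.}
\end{equation}

The bootstrap requires a single lemma. Let $U$ be uniform on $\{0,\dots,n-1\}$
and independent of the data, and put $B(k)=\sum_{i=1}^k\we(U+i)$. Under $P^*$ the
periodic sequence $\we(U+\cdot)$ is stationary and centered.

\begin{lemma}\label{lem_block}
Assume \eqref{model}--\eqref{tau}, \eqref{mixing}, \eqref{KL} and \eqref{small},
and put $r=p/q>2$. Then, $P$-a.s.,
\[
\frac1K\E^*B(K)^2\to\tau^2,\qquad
\max_{1\ls k\ls K}\frac{\|B(k)\|_r^*}{\sqrt k}=O(1).
\]
\end{lemma}

\begin{proof}
For $1\ls i\ls n$ we have
\[
\we(i)-e(i)=-\bar e_n+d_n\Bigl(1_{\{i>m\}}-\frac{n-m}n\Bigr)
-\hd\Bigl(1_{\{i>\wm\}}-\frac{n-\wm}n\Bigr).
\]
Here $\bar e_n=o(|d_n|)$ a.s.\ by \eqref{as} and \eqref{local}. So by \eqref{small}
\[
\sqrt K\,\max_{i\ls n}|\we(i)-e(i)|\ls\sqrt K\,(|\bar e_n|+|d_n|+|\hd|)\to0
\qquad P\text{-a.s.}
\]
It therefore suffices to prove the lemma for $B_0(k)=\sum_{i=1}^ke^\circ(U+i)$,
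where $e^\circ$ is the periodic extension of $e(1),\dots,e(n)$. By stationarity
under $P^*$, the norm $\|B_0(k)\|_r^*$ is subadditive in $k$. In view of the
binary expansion of $k$, the second assertion need only be shown for powers of two.

Fix $k\ls K$ and $\kappa\in\{2,r\}$. Then
\[
\E^*\Bigl|\frac{B_0(k)}{\sqrt k}\Bigr|^\kappa=\frac1n\sum_{l=0}^{n-1}g_l,\qquad
g_l=\Bigl|\frac1{\sqrt k}\sum_{i=1}^ke^\circ(l+i)\Bigr|^\kappa .
\]
Each window consists of at most two stretches of consecutive errors, and
$\kappa q\ls p$. Hence $\|g_l\|_q\ll1$ by Theorem~\ref{th_limit}~b).

Now fix $0\ls j<K$. The windows belonging to $g_{j+hK}$, $0\ls h\ls L-2$, are
disjoint and do not wrap around. These variables are distributed as $g_0$. Their
mixing coefficient at lag $h\gs1$ is at most $\alpha((h-1)K+1)\ls\alpha(h)$.
Apply (T1) with $(a,b)=(s,q)$ to them, and bound the remaining term $h=L-1$ by
its norm. This gives $\|\sum_{h=0}^{L-1}(g_{j+hK}-\E g_0)\|_s\ll\sqrt L$.
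Summing over $j$ with Minkowski's inequality, we get
\[
\Bigl\|\frac1n\sum_{l=0}^{n-1}g_l-\E g_0\Bigr\|_s\ll L^{-1/2},
\]
uniformly in $k$ and $\kappa$.

We use this bound for $(k,\kappa)=(K,2)$ and for the pairs $(2^i,r)$ with
$2^i\ls K$. There are $O(\log L)$ pairs, and $\sum_LL^{-s/2}\log L<\infty$
because $s>2$. By Markov's inequality and the Borel--Cantelli lemma, the largest
of the differences $|n^{-1}\sum_lg_l-\E g_0|$ tends to zero a.s. Finally,
$\E g_0\ll1$ for all pairs. For the first pair,
\[
\E g_0=\sum_{|h|<K}\Bigl(1-\frac{|h|}K\Bigr)\cov(e(0),e(h))\to\tau^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Case a) reduces to case b). Indeed, \eqref{Smeans}, the definition of $\wm$,
\eqref{as} and \eqref{local} give, $P$-a.s.,
\[
|\hd|\,w(\wm)=|S(\wm)|\gs|S(m)|
=w(m)\bigl|d_n+O(\sqrt{\log n/n})\bigr|\sim|d_n|\,w(m),
\]
and $d_n^2w(m)^2/\log n\to\infty$.

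Now fix a realization of the errors for which \eqref{small}, the condition in b)
and the assertions of Lemma~\ref{lem_block} hold. Constants may depend on this
realization. Under $P^*$ the bootstrap sample follows model \eqref{array} with
parameters $\wmu_1,\hd,\wm$ and errors $e^*$. We check the conditions of
Theorem~\ref{th_limit}~a), with $r=p/q$. Condition $(\mathcal S)$ is the
condition in b).

For $(\mathcal M)$, cut a sum of consecutive $e^*(i)$ at the multiples of $K$.
The pieces $\zeta_i$ are independent and centered, and a piece of length
$k_i\ls K$ is distributed as $B(k_i)$. The Marcinkiewicz--Zygmund inequality and
Lemma~\ref{lem_block} give
\[
\Bigl\|\sum_i\zeta_i\Bigr\|_r^*
\ll\Bigl(\sum_i(\|\zeta_i\|_r^*)^2\Bigr)^{1/2}\ll\Bigl(\sum_ik_i\Bigr)^{1/2}.
\]

For $(\mathcal F)$, fix $u_0<\dots<u_J$, one of them equal to zero. By
$(\mathcal S)$ the points $\wm+u_j/\hd^{\,2}$ eventually lie in $[0,n]$. Round
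them down to multiples of $K$. By \eqref{incr} this changes each increment
$Y_n(u_j)-Y_n(u_{j-1})$ by $O(|\hd|\sqrt K)=o(1)$ in $L^r(P^*)$. After rounding,
the increments are independent. The $j$-th one is a sum of
$N_j\sim(u_j-u_{j-1})/(K\hd^{\,2})$ independent copies of $\hd B(K)$. By
Lemma~\ref{lem_block},
\[
N_j\E^*\bigl(\hd B(K)\bigr)^2\to\tau^2(u_j-u_{j-1}),\qquad
N_j\E^*\bigl|\hd B(K)\bigr|^r\ll(K\hd^{\,2})^{r/2-1}\to0 .
\]
Lyapunov's central limit theorem now gives $(\mathcal F)$.

By Theorem~\ref{th_limit}, both $\hd^{\,2}(\wm^*-\wm)$ under $P^*$ and
$d_n^2(\wm-m)$ under $P$ converge in distribution to $\tau^2Z$. The limit has a
continuous distribution function. By P\'olya's theorem both distribution
functions converge to it uniformly, which proves \eqref{claim}.
\end{proof}

It remains to verify the two complements.

\begin{proof}[Proof of Example~\ref{ex}]
The errors are independent and have all moments of order less than five, so
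\eqref{mixing} holds. The rate \eqref{rate} follows from \eqref{as}, and the
other assumptions are immediate.

The numbers $n=n(L)$ are distinct. Hence the events $\{|e(n)|>\log^2n\}$ are
independent, and their probabilities $(\log n)^{-10}$ are not summable in $L$.
Almost surely infinitely many of them occur. Along these, \eqref{Smeans} and
\eqref{as} give $|S(n-1)|\gs(1-o(1))\log^2n$. On the other hand, \eqref{signal}
and \eqref{as} give, uniformly in $k\ls n-d_n^{-2}$,
\[
|S(k)|\ls d_nw(m)+\frac{|T(k)|}{\sqrt k}+d_n|T(n)-T(k)|=O\bigl((\log n)^{3/2}\bigr)
\qquad P\text{-a.s.}
\]
Thus $\wm>n-d_n^{-2}$ infinitely often. Since $\wm^*<n$ and $\hd/d_n\to1$, we
have $P^*(\hd^{\,2}(\wm^*-\wm)\ls2)=1$ infinitely often. But
$P(d_n^2(\wm-m)\ls2)\to P(\tau^2Z\ls2)<1$ by Theorem~\ref{th_limit} and
Remark~\ref{rem_Z}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem_suff}]
a) By \eqref{R} with $r=p$ and the Borel--Cantelli lemma, $\varepsilon_n\to0$
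a.s. The inequalities of Step~1 hold pathwise. Hence $w(\wm)/w(m)\to1$ and
$(y_2-y_1)/d_n\to1$ a.s., and Theorem~\ref{th_main}~b) applies whenever
$\hd/d_n\to1$ a.s. If $|d_n|\gs n^{-1/4}$, the terms of the series are
$O(L^{-p/4}\log L)$, which is summable because $p>4$.

b) By Step~1 the same two limits hold in probability. Every subsequence has a
further subsequence along which $w(\wm)/w(m)\to1$ and $\hd/d_n\to1$ a.s. The
proof of Theorem~\ref{th_main}~b) applies along it without change.
\end{proof}

\end{document}
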